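# A short proof of the Ramos–Simis theorem on subhomaloidal fat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos and Simis studied the fat point ideal obtained by halving the multiplicities of a plane Cremona map. Under a condition on three of the multiplicities, they found its free resolution. They also showed that its generators map the plane birationally onto an arithmetically Cohen–Macaulay surface defined by quadrics and cubics. We give a short, elementary proof, based on a hyperplane section that is the union of two rational normal curves. The proof needs the condition on only one multiplicity, does not need the base points to be general, and works in every characteristic.

## 1. The theorem

Let $k$ be an algebraically closed field and $R=k[x,y,z]$. Let $s=2m+1\ge 3$, and let $\mu_1,\dots,\mu_r$ be positive integers with

$$\sum\mu_i=3(s-1),\qquad \sum\mu_i^2=s(s-1).\tag{1}$$

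Such multiplicities are called *subhomaloidal in degree $s$*. For distinct points $p_1,\dots,p_r\in\mathbb P^2$ with ideals $P_i\subset R$, put $J=\bigcap P_i^{\mu_i}$.

**Theorem.** *Assume:*

- **(H1)** *There is a Cremona map of degree $2s-1$ with multiplicity $2\mu_i$ at each $p_i$.*
- **(H2)** *One of the $\mu_i$, say $\mu_1$, equals $m=(s-1)/2$.*

*Then:*

**(a)** *$J$ is generated in degree $s$, and its minimal graded free resolution is*
$$0\to R(-s-1)^3\oplus R(-s-2)^{(s-3)/2}\to R(-s)^{(s+5)/2}\to J\to 0 .$$

**(b)** *The linear system $J_s$ maps $\mathbb P^2$ birationally onto a surface $W\subset\mathbb P^{(s+3)/2}$ of degree $s$.*

**(c)** *$W$ is arithmetically Cohen–Macaulay, and its homogeneous ideal is generated by quadrics and cubics.*

### Previous work

The main theorem of Ramos and Simis [RS2, Theorem 3.7] states (a)–(c) under the following hypotheses: the characteristic is zero, the points are general, $\mu_1=\mu_2=\mu_3=(s-1)/2$, and the type $(2s-1;2\mu_1,\dots,2\mu_r)$ is *proper*, meaning that some Cremona map has this type.

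It is classical that, for a proper type, general points are the base points of a Cremona map of that type [AC, Theorem 5.2.19]. This is also the starting point in [RS2]. So their hypotheses imply (H1) and (H2), and the theorem above contains theirs. Discarding zero multiplicities and extending the ground field do not affect (a)–(c).

Their proof runs as follows.

- Part (a) uses iterated quadratic transformations, results on principal curves from [RS1], an auxiliary fat point ideal, and a criterion of Harbourne–Holay–Fitchett [HHF].
- Part (b) uses the birationality criterion of Doria–Hassanzadeh–Simis, together with a multiplicity formula or a regularity bound for powers.
- Part (c) uses theorems of Geramita–Gimigliano–Pitteloud and a bound on the reduction number. It then applies a theorem of Cortadellas–Zarzuela on Rees algebras and a theorem of Aberbach–Huneke–Trung on relation type.

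I know of no other published proof. Parts of (b) and (c) could also be approached through general results on rational surfaces [H1, GP]. Those results require one first to establish positivity properties of the linear system or the surface, and they do not give (a).

### What is new

The proof below uses none of these tools. An identity between divisor classes, equation (2), produces a pencil of smooth rational curves. A dimension count then gives (a), and one exact sequence, equation (4), gives all of (b) and (c).

We need only textbook facts about blow-ups of surfaces [Ha, V.3, V.5] and about depth [BH, Chapters 1–2]. No Rees algebras, higher cohomology, Riemann–Roch or Bertini theorems appear. Section 3 derives the companion theorem [RS2, Theorem 3.12] and gives an example not covered by [RS2].

Two ingredients come from earlier work. The class $B$ below is that of a principal curve used in [RS1, RS2]. The bound on linear syzygies in Step 2 is Harbourne's idea [H2, Lemma 4.1], which also underlies the criterion of [HHF]. We include its short proof.

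## 2. Proof

Let $X$ be the blow-up of $\mathbb P^2$ at the $p_i$. Let $L$ be the pullback of the class of a line and $E_i$ the exceptional curves. Put

$$E=E_1,\qquad D=sL-\sum\mu_iE_i,\qquad L'=2D-L,\qquad B=D-L+E .$$

For $n_i\ge0$, we identify $H^0(dL-\sum n_iE_i)$ with the space of forms of degree $d$ having multiplicity at least $n_i$ at each $p_i$. Thus $H^0(D)=J_s$. By (1) and (H2),

$$L^2=1,\quad E^2=-1,\quad L\cdot E=0,\quad D^2=D\cdot L=s,\quad D\cdot E=m .$$

The net defining the Cremona map lifts to a net in $|L'|$ without fixed components. Two general members meet in a variable point, and $L'^2=1$, so this net has no base points. It therefore defines a birational morphism $\pi':X\to\mathbb P^2$, under which lines pull back to $L'$.

### Step 1. A pencil of rational curves

**Lemma.** *We have $h^0(B)=1$ and $h^0(D-E)=2$. The pencil $|D-E|$ has no base points, its distinct members are disjoint, and its general member is isomorphic to $\mathbb P^1$.*

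*Proof.* The morphism $\pi'$ is a composition of blow-ups of points $q_j$, some of which may be infinitely near. Let $E'_j$ be the total transforms of the exceptional curves. They form an orthogonal basis of the lattice $L'^{\perp}\subset\operatorname{Pic}X$, and they satisfy $E_j'^2=-1$ and $h^0(E'_j)=1$.

We compute
$$B\cdot L'=1-s+2m=0,\qquad B^2=2m-s=-1,\qquad B\cdot L=s-1>0 .$$
The first two equations give $B=\pm E'_j$ for some $j$, and the inequality forces $B=E'_j$. Hence $h^0(B)=1$.

The definitions also give
$$L'-2B=L-2E.\tag{2}$$
This class is not effective, because no line is singular at $p_1$.

Suppose that $q_j$ is infinitely near to a point $q\in\mathbb P^2$. Then $q_j$ equals, or lies over, a point $q'$ on the exceptional curve of $q$. Let $\ell$ be the line through $q$ with tangent direction $q'$. After blowing up $q$, both the strict transform of $\ell$ and the exceptional curve pass through $q'$. So the total transform of $\ell$ has multiplicity at least $2$ at $q'$, and hence at $q_j$. This makes $L'-2B$ effective, a contradiction.

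Thus $q_j$ is a point of $\mathbb P^2$. Therefore $|D-E|=|L'-E'_j|$ is the pullback to $X$ of the ruling on the blow-up of $\mathbb P^2$ at $q_j$. The remaining assertions follow. ∎

### Step 2. Proof of (a)

Choose coordinates so that $p_1=(0:0:1)$ and $z$ vanishes at none of the $p_i$. Then $z$ is a nonzerodivisor on $R/J$.

**The Hilbert function.** Since $(D-L)\cdot L'=1-s<0$ and $|L'|$ has no base points, $J_{s-1}=0$. Counting conditions gives
$$\dim J_s\ \ge\ \binom{s+2}{2}-\sum\binom{\mu_i+1}{2}=m+3 .$$
Restricting to $E\cong\mathbb P^1$ gives $\dim J_s\le h^0(D-E)+(m+1)=m+3$.

So the conditions are independent in degree $s$. Multiplying by powers of $z$ shows that they are independent in all higher degrees. Hence

$$\dim J_s=m+3,\qquad \dim J_n-\dim J_{n-1}=n+1\quad(n>s).\tag{3}$$

**Generators.** For $n>s$, setting $z=0$ embeds $J_n/zJ_{n-1}$ in $k[x,y]_n$. By (3), this embedding is onto. Hence $J_{n+1}=R_1J_n$ for $n>s$. To treat $n=s$, consider the space of linear syzygies
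$$\Sigma=\{(a,b,c)\in J_s^{\oplus3}: xa+yb+zc=0\}.$$

For $(a,b,c)\in\Sigma$, the form $zc=-xa-yb$ has multiplicity at least $m+1$ at $p_1$. So $c\in H^0(D-E)$.

If $c=0$, then $(a,b)=(yf,-xf)$ for a form $f$ of degree $s-1$. This form has multiplicity at least $m-1$ at $p_1$. It has multiplicity at least $\mu_i$ at every other $p_i$, since $x$ or $y$ is nonzero there. So $f\in H^0(B)$.

The Lemma now gives $\dim\Sigma\le2+1=3$. Therefore
$$\dim R_1J_s\ \ge\ 3(m+3)-3=3m+6=\dim J_{s+1},$$
and $J$ is generated in degree $s$.

**The resolution.** Since $R/J$ has positive depth, the kernel of $R(-s)^{m+3}\to J$ is free, by the Auslander–Buchsbaum formula. By (3), the Hilbert series of $J$ is
$$\frac{(m+3)t^s-3t^{s+1}-(m-1)t^{s+2}}{(1-t)^3}.$$
So the kernel is $R(-s-1)^3\oplus R(-s-2)^{m-1}$. This proves (a).

### Step 3. Proof of (b) and (c)

Let $A=\bigoplus_{n\ge0}H^0(nD)$, and let $S\subset A$ be the subalgebra generated by $A_1=J_s$. Then $S$ is the homogeneous coordinate ring of the image $W\subset\mathbb P^{m+2}$.

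For $d\ge1$, let $V_d=\bigoplus_{n\ge0}k[u,v]_{nd}$ be the coordinate ring of the rational normal curve of degree $d$. It is generated in degree one. It is free over $k[u^d,v^d]$, with basis $1$ and $u^iv^{d-i}$ for $0<i<d$. So it is Cohen–Macaulay of dimension two, with Hilbert series $(1+(d-1)t)/(1-t)^2$.

By the Lemma, there are disjoint curves $C,C'\in|D-E|$ with $C\cong\mathbb P^1$. Choose $g,g'\in A_1$ with divisors $E+C$ and $E+C'$. Since $D\cdot E=m$ and $D\cdot C=m+1$, restriction to $E$ and to $C$ gives graded ring homomorphisms
$$\alpha:A\to V_m,\qquad\beta:A\to V_{m+1}.$$

In degree one, their kernels have dimensions $h^0(D-E)=2$ and $h^0(E)=1$. As $\dim A_1=m+3$, both maps are onto in degree one. Hence $\alpha(S)=V_m$ and $\beta(S)=V_{m+1}$.

We claim that there is an exact sequence of graded $S$-modules

$$0\longrightarrow V_{m+1}(-1)\xrightarrow{\ \beta(b)\,\mapsto\, g'b\ }A/gA\xrightarrow{\ \alpha\ }V_m\longrightarrow0 .\tag{4}$$

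A homogeneous element of $A$ lies in $gA$ exactly when it vanishes on both $E$ and $C$. The section $g'$ vanishes on $E$ but not identically on $C$. So $g'b\in gA$ if and only if $\beta(b)=0$. Thus the first map is well defined and injective, and $\alpha$ kills its image.

Now let $a\in A_n$, with $n\ge1$, vanish on $E$. The rational section $a/g'$ of $(n-1)D$ has poles only along $C'$, which is disjoint from $C$. So its restriction to $C$ equals $\beta(b)$ for some $b\in S_{n-1}$. Then $a-g'b$ vanishes on both $E$ and $C$, so it lies in $gA$. This proves (4).

The rest follows from this sequence.

**The equality $A=S$.** By (4), $A=S+g'S+gA=S+gA$. Induction on the degree gives $A=S$.

**Birationality.** Take $0\ne h\in H^0(L')$. Then $xh,yh,zh$ lie in $H^0(L+L')=A_2=S_2$. So $x/z$ and $y/z$ lie in the function field of $W$, and $\mathbb P^2\dashrightarrow W$ is birational.

**The Cohen–Macaulay property.** By (4), $S/gS$ is an extension of two Cohen–Macaulay modules of dimension two. So it is Cohen–Macaulay of dimension two. Since $g$ is a nonzerodivisor, $S$ is Cohen–Macaulay of dimension three.

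**The degree.** By (4), the Hilbert series of $S$ is
$$\frac{1+(m-1)t+t(1+mt)}{(1-t)^3}=\frac{1+mt+mt^2}{(1-t)^3}.$$
So $\deg W=2m+1=s$.

**The equations.** Reduce $S$ and the ambient polynomial ring modulo three linear forms that form an $S$-regular sequence. This preserves the degrees of the minimal generators of the defining ideal. The quotient of $S$ has Hilbert series $1+mt+mt^2$. Its defining ideal therefore contains every cubic, and so is generated in degrees at most three. Finally, the ideal of $W$ contains no nonzero linear form, because the map is given by a basis of $J_s$.

This completes the proof of the theorem. ∎

## 3. Two complements

Neither complement is needed for the proof above.

### The base ideal of the Cremona map

Let $\mathbf f$ be a basis of $J_s$, let $\mathbf t$ be the corresponding coordinates on $\mathbb P^{m+2}$, and put $\mathbf x=(x,y,z)^T$. Write the three linear syzygies of $J$ as $\rho(\mathbf f)\,\mathbf x=0$, where $\rho(\mathbf t)$ is a $3\times3$ matrix of linear forms. The following is [RS2, Theorem 3.12], now under the weaker hypotheses (H1) and (H2).

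**Corollary.** *The signed $2$-minors of any two rows of $\rho$ define the inverse of $\mathbb P^2\dashrightarrow W$. More precisely, omitting row $i$ and substituting $\mathbf t=\mathbf f$ in these minors gives $\Delta_i\mathbf x$ with $\Delta_i\ne0$. The inversion factors $\Delta_1,\Delta_2,\Delta_3$ generate the base ideal $I$ of the Cremona map, whose minimal free resolution is*
$$0\to R(-3s)\to R(1-3s)^3\to R(1-2s)^3\to I\to0 .$$

*Proof.* The rows $\sigma_1,\sigma_2,\sigma_3$ of $M=\rho(\mathbf f)$ form a basis of $\Sigma$. They are orthogonal to $\mathbf x$. So $\sigma_2\times\sigma_3=\Delta_1\mathbf x$, and cyclically, for forms $\Delta_i$ of degree $2s-1$. Since $z\Delta_i\in J^2$, each $\Delta_i$ lies in $H^0(L')$. This space has dimension three, because $\pi'$ is birational, and it generates $I$.

Suppose that the $\Delta_i$ are linearly dependent. Every element of $\bigwedge^2\Sigma$ is decomposable, so $\sigma\times\tau=0$ for some $k$-linearly independent $\sigma,\tau\in\Sigma$. Write $\sigma=aw$ and $\tau=bw$, where $a,b$ are forms and $w=(w_1,w_2,w_3)$ is a vector of forms without common factor. Since $w\cdot\mathbf x=0$, the vector $w$ has positive degree.

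By Step 2, the elements of $\Sigma$ with third entry zero form a space of dimension at most one. So $w_3\ne0$. Then $aw_3,bw_3$ is a basis of $H^0(D-E)$ with a nonconstant common factor, contradicting the Lemma. Hence the $\Delta_i$ form a basis of $H^0(L')$.

Put $\Delta=(\Delta_1,\Delta_2,\Delta_3)$. We have $\det M=0$ and $\operatorname{adj}M=\mathbf x\Delta$, so $\Delta M=0$. This gives a complex
$$0\to R(-3s)\xrightarrow{\ \mathbf x\ }R(1-3s)^3\xrightarrow{\ M\ }R(1-2s)^3\xrightarrow{\ \Delta\ }R .$$

The maps have ranks $1,2,1$. Their ideals of minors of those sizes are $(x,y,z)$, $(x,y,z)I$ and $I$, of heights $3,2,2$. The Buchsbaum–Eisenbud criterion [BH, §1.4] requires these ranks and heights at least $3,2,1$. So the complex is exact. ∎

### An example outside the original hypotheses

The multiplicities $(5,4^3,3^4,1)$, where exponents denote repetition, satisfy (1) with $s=11$. Exactly one of them equals $(s-1)/2$. The doubled type is proper, since quadratic transformations at the three largest multiplicities reduce it to the quadratic type:

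$$(21;10,8^3,6^4,2)\to(16;8,6^4,5,3^2,2)\to(12;6^2,5,4,3^2,2^3)$$
$$\to(7;4,3^2,2^3,1^2)\to(4;2^3,1^3)\to(2;1^3).$$

So the theorem applies to nine general points with these multiplicities, whereas [RS2, Theorem 3.7] does not.
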